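\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Chromatic Number of Random $q$-Kneser Graphs\\ and of $q$-Kneser Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $q$-Kneser graph $qK_{n:k}$ can be colored with $N$ colors, where $N=q^k+q^{k-1}$ for $n=2k$ and $N=(q^{n-k+1}-1)/(q-1)$ for $n>2k$. Ihringer proved that this is optimal for $n=2k$ and $q\geq 5$. We show that very few edges are needed to force $N$ colors: for $k\geq 3$, any $q$, and $N\to\infty$, a random subgraph with average degree of order $N\log N$ still has chromatic number exactly $N$. We locate the threshold up to a factor $(1+q^{-1})^2+o(1)$ for $n=2k$, and up to a factor $1+o(1)$ for $n>2k$. For large $N$ we also prove a $q$-analog of the Alon-Frankl-Lov\'asz theorem, and we determine the circular chromatic number of $qK_{n:k}$.
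\end{abstract}

\section{Introduction}

For $n\geq 2k$, join two $k$-subsets of an $n$-set whenever they are disjoint. This defines the Kneser graph $K_{n:k}$, whose chromatic number was found by Lov\'asz \cite{Lovasz}.

\begin{theorem}[Lov\'asz (1978)]
We have $\chi(K_{n:k})=n-2k+2$.
\end{theorem}

In the $q$-Kneser graph $qK_{n:k}$ the $k$-sets are replaced by the $k$-spaces of $\FF_q^n$, and \textit{disjoint} means that the intersection is trivial. We write $\gauss{n}{k}$ for the number of vertices and $[n]$ for $\gauss{n}{1}$. Subspaces of dimension $1$ and $n-1$ are \textit{points} and \textit{hyperplanes}. The $k$-spaces through a point form a \textit{dictator}, and those in a hyperplane form a \textit{dual dictator}. By a \textit{star} we mean a dictator or, only if $n=2k$, a dual dictator. Stars are independent sets. Throughout the paper $k\geq 3$, $n\geq 2k$, and
\begin{align*}
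 N=\begin{cases} q^k+q^{k-1} & \text{if } n=2k,\\ [n-k+1] & \text{if } n>2k.\end{cases}
\end{align*}
Chowdhury, Godsil and Royle \cite{CGR} observed that $N$ stars can cover all vertices, so $\chi(qK_{n:k})\leq N$. Matching lower bounds were obtained in \cite{BBC,BBS} and \cite{Ihringer}.

\begin{theorem}[Blokhuis et al.\ (2010), Blokhuis, Brouwer, Sz\H{o}nyi (2012)]\label{thm:bbs}
We have $\chi(qK_{n:k})=N$ if $n>2k$ and $(n,q)\neq(2k+1,2)$. The same holds if $n=2k$ and either $k=3$ or $k<q\log q-q$.
\end{theorem}

\begin{theorem}[Ihringer (2019)]\label{thm:ihringer}
If $q\geq 5$, then $\chi(qK_{2k:k})=q^k+q^{k-1}$.
\end{theorem}

Our main result says that the value $N$ survives the deletion of almost all edges, for every $q$, and it says when it is lost. Let $qK_{n:k}(p)$ be the random subgraph in which each edge is kept independently with probability $p$. Put
\begin{align*}
 u=q^{(k-1)(n-k)},\qquad \rho=\prod_{i=0}^{k-1}\left(1-q^{i+k-n}\right),\qquad
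 \kappa=\begin{cases}(1+q^{-1})^{-2} & \text{if } n=2k,\\ 1 & \text{if } n>2k.\end{cases}
\end{align*}
A star has between $u$ and $4u$ elements, and $\rho$ is asymptotically the edge density of $qK_{n:k}$. All limits are taken along an arbitrary sequence of triples $(q,n,k)$ with $N\to\infty$, and \textit{a.a.s.} means with probability tending to $1$. Note that the assumption that $N$ is large excludes only finitely many triples.

\begin{theorem}\label{thm:main}
Fix $0<\eta<1$ and let $p^*=2\log N/(\rho u)$.
\begin{enumerate}[(a)]
 \item If $p\geq(1+\eta)p^*/\kappa$, then a.a.s.\ $\chi(qK_{n:k}(p))=N$.
 \item If $p\leq(1-\eta)p^*$, then a.a.s.\ $\chi(qK_{n:k}(p))<N$.
\end{enumerate}
\end{theorem}

Thus $p^*$ is a sharp threshold if $n>2k$ or $q\to\infty$. For $n=2k$ and fixed $q$ a factor $(1+q^{-1})^2\leq 9/4$ remains between the two bounds, which we could not remove. The graph $qK_{2k:k}$ has degree $q^{k^2}$, while the average degree at the threshold is only of order $q^k\log q^k$.

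For sets, the chromatic number of random Kneser graphs was first studied by Kupavskii \cite{Kupavskii}. Kiselev and Kupavskii \cite{KK} showed that for fixed $k$ and $p=1/2$ it drops by an unbounded amount. The independence number of random subgraphs was treated in \cite{BNR} for Kneser graphs, and in \cite{PR} for $q$-Kneser graphs with $n$ large compared to $k$.

Our method strengthens Theorem \ref{thm:ihringer} in three further ways. Alon, Frankl and Lov\'asz \cite{AFL} extended Lov\'asz's theorem to hypergraphs. Let $qK^r_{n:k}$ be the hypergraph whose edges are the sets of $r$ pairwise disjoint $k$-spaces, that is, the partial spreads of size $r$. Its chromatic number is the least number of colors for which no edge has to be monochromatic.

\begin{theorem}\label{thm:hyper}
Let $N$ be sufficiently large, let $\delta=10^{-4}$, and let
\begin{align}
 2\leq r\leq\min\left\{N^{\delta},\ \delta\, q^{\max\{1,\,n-2k\}}\log N\right\}.\label{eq:r}
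\end{align}
Then $\chi(qK^r_{n:k})=\lceil N/(r-1)\rceil$. In particular, $\chi(qK^r_{2k:k})=\left\lceil\frac{q^k+q^{k-1}}{r-1}\right\rceil$.
\end{theorem}

Some bound on $r$ is necessary, since there is no partial spread of size $N$. Next we measure how badly a coloring with too few colors fails. For sets this question is raised in \cite{KK}.

\begin{theorem}\label{thm:defect}
There is an absolute constant $c>0$ with the following property. Suppose that $q\geq 5$ or that $N$ is sufficiently large. If the vertices of $qK_{n:k}$ are colored with $N-\epsilon$ colors, $\epsilon\geq 1$, then at least $c\epsilon u$ vertices have at least $cu$ neighbors of their own color.
\end{theorem}

For $\epsilon\leq N/2$ both bounds have the right order, as one sees by merging $\epsilon$ pairs of classes in a coloring by $N$ stars. So in this range the minimum number of monochromatic edges is $\Theta(\epsilon u^2)$.

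The \textit{circular chromatic number} of a graph is the least circumference of a circle to which the vertices can be mapped so that adjacent vertices have distance at least $1$. Its ceiling is the chromatic number. Chen \cite{Chen} proved that the two numbers agree for $K_{n:k}$.

\begin{theorem}\label{thm:circular}
If $N$ is sufficiently large, then the circular chromatic number of $qK_{n:k}$ is $N$.
\end{theorem}

As in \cite{BBS,Ihringer}, the lower bounds rest on weak Hilton-Milner theorems. We need two.

\begin{theorem}\label{thm:hm}
Let $N$ be sufficiently large and let $r$ satisfy \eqref{eq:r}. Let $Y$ be a set of $k$-spaces without $r$ pairwise disjoint elements. Then for some $0\leq j\leq r-1$ there are $j$ stars such that fewer than $u/10$ elements of $Y$ lie in none of them. If $j=r-1$, then at most $(r-1)q^{(k-3)(n-k)}$ elements of $Y$ lie in none of them.
\end{theorem}

\begin{theorem}\label{thm:hm_random}
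Fix $0<\eta,\theta<1$. Let $s$ be an integer with $u/3\leq s\leq u$, and let $p\rho s\geq(2+\eta)\log N$. Then a.a.s.\ for each independent set $Y$ of $qK_{n:k}(p)$ with $|Y|\geq s$ there is a star $S$ with $|Y\setminus S|\leq\theta u$.
\end{theorem}

The closest predecessor of Theorem \ref{thm:hm} is in \cite{IhringerEMC}. It concerns families of almost maximum size, and for $n=2k$ it requires $q\geq 16(r-1)$.

Section \ref{sec:grassmann} contains three estimates for the number of edges between sets of $k$-spaces. We prove the two Hilton-Milner theorems in Section \ref{sec:hm} and the results on colorings in Section \ref{sec:chrom}. Section \ref{sec:future} lists open problems.

\section{The Grassmann Scheme}\label{sec:grassmann}

Let $X$ be the set of $k$-spaces of $\FF_q^n$. We abbreviate
\begin{align*}
 v=|X|,\qquad d=\gauss{n-1}{k-1},\qquad Q=q^{n-k},\qquad L=\log N,\qquad \zeta=Q^{-1/100}.
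\end{align*}
Logarithms are natural. Implied constants are absolute unless a subscript is given, and we assume that $N$ is large wherever this is needed. As $\prod_{i\geq 1}(1-q^{-i})>1/4$, we have $\rho>1/4$ and $q^{b(a-b)}\leq\gauss{a}{b}\leq 4q^{b(a-b)}$. We will freely use that
\begin{align*}
 Q\leq N\leq 2Q,\quad q\leq Q^{1/3},\quad Q^2\leq Q^{k-1}=u\leq d\leq 4u,\quad Q\leq v/d\leq 2Q,\quad Qu\leq v\leq 4Qu.
\end{align*}
There are at most $2Q^2$ dictators and dual dictators, and each has at least $d$ elements. Two dictators share $\gauss{n-2}{k-2}\leq d/Q$ elements. For $n=2k$, a dictator and a dual dictator share at most $\gauss{2k-2}{k-1}\leq dq/Q$ elements. Hence, distinct stars $S$ and $S'$ satisfy
\begin{align}
 |S\cap S'|\leq 4uQ^{-2/3}.\label{eq:stars}
\end{align}

We equip the real functions on $X$ with the inner product $\langle f,g\rangle=\EE fg$. This space is the orthogonal sum of the eigenspaces $V_0,\ldots,V_k$ of the Grassmann scheme. Here $V_0$ consists of the constants, and $V_0+V_1$ is spanned by the characteristic functions of the dictators. The adjacency matrix of $qK_{n:k}$ acts on $V_i$ as
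\begin{align*}
 \lambda_i=(-1)^iq^{k(k-i)+\binom{i}{2}}\gauss{n-k-i}{k-i},
\end{align*}
see \cite[Chapter 9]{GM}. We have $\lambda_0/v=\rho/\prod_{i=0}^{k-1}(1-q^{i-n})=\rho+O(1/Q)$ and $|\lambda_{i+1}/\lambda_i|\leq q^i/Q$. Thus $|\lambda_1|\leq 4u$, and $|\lambda_i|\leq 4uQ^{-2/3}$ for $i\geq 2$.

For $Y,Z\subseteq X$ let $e(Y,Z)$ be the number of disjoint pairs in $Y\times Z$. Suppose that $Y\neq\emptyset$. Let $f$ be the characteristic function of $Y$ and $f_1$ its projection onto $V_1$. Expanding in eigenspaces gives
\begin{align}
 \left|e(Y,Z)-\frac{\lambda_0}{v}|Y||Z|\right|\leq 4u\left(\frac{\|f_1\|}{\|f\|}+Q^{-2/3}\right)\sqrt{|Y||Z|}.\label{eq:mixing}
\end{align}
In particular, we always have $e(Y,Z)=\rho|Y||Z|+O(u\sqrt{|Y||Z|})$. Color classes have size $O(u)$, so for them we need a better bound on $\|f_1\|$.

\begin{definition}
A set $Y\subseteq X$ is \textit{$\alpha$-global} if it contains at most a fraction $\alpha$ of each dictator and of each dual dictator.
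\end{definition}

That such sets have little weight on $V_1$, and that fourth moments detect this, is an idea of Dinur, Khot, Kindler, Minzer and Safra \cite{DKKMS}. We need a version which is uniform in $q$ and valid down to $n=2k$, so we give a proof.

\begin{lemma}\label{lem:global}
Let $Y$ be $\alpha$-global and $|Y|,|Z|\leq 4u$. Then
\begin{align*}
 e(Y,Z)=\rho|Y||Z|+O\left((\alpha^{1/3}+Q^{-1/12})\,u\sqrt{|Y||Z|}\right).
\end{align*}
\end{lemma}
\begin{proof}
Let $\mu=|Y|/v=\|f\|^2>0$. Then $\mu\leq 4/Q$, and $\mu\leq\alpha$ by averaging over the dictators. For a point $P$, let $\mu+a_P$ be the fraction of the $k$-spaces through $P$ which lie in $Y$. Define $b_H$ for a hyperplane $H$ in the same way. Then $|a_P|,|b_H|\leq\alpha$ and $\sum_Pa_P=0$. Put
\begin{align*}
 m=\sum_Pa_P^2,\qquad g(A)=\sum_{P\subseteq A}a_P,
\end{align*}
so that $g\in V_1$. The inner products of $f-\mu$ and of $g$ with the dictator of $P$ are $a_Pd/v$ and $a_P(d-d')/v$, where $d'=\gauss{n-2}{k-2}$. Hence $f_1=\frac{d}{d-d'}g$, and
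\begin{align}
 \langle f,g\rangle=\frac{md}{v}\geq\frac{m}{2Q},\qquad \|f_1\|^2=\langle f,f_1\rangle\leq\frac{2m}{Q}.\label{eq:fg}
\end{align}

Define a function $a$ on $\FF_q^n$ by $a(0)=0$ and $a(x)=a_{\langle x\rangle}$. Its sum is $0$, and $M:=\sum_xa(x)^2=(q-1)m$. A $k$-space has $[k]$ points in $H$ if it lies in $H$, and $[k-1]$ otherwise. Double counting gives
\begin{align*}
 \sum_{P\subseteq H}a_P=q^{k-1}\frac{[n-k]}{[k]}\,b_H.
\end{align*}
Fix a non-trivial additive character $\psi$ of $\FF_q$. For a linear form $\xi$ put $\hat a(\xi)=\sum_xa(x)\psi(\xi(x))$. Then $\hat a(0)=0$, and $\hat a(\xi)=q\sum_{P\subseteq\ker\xi}a_P$ for $\xi\neq 0$. So $|\hat a(\xi)|\leq 2Q\alpha$ for all $\xi$.

Let $\phi:\FF_q^n\to\FF_q^{n-k}$ be a uniformly random linear map and $F=\sum_{x\in\ker\phi}a(x)$. With probability at least $1/4$ the map $\phi$ is onto. Given this, $\ker\phi$ is uniform in $X$ and $F=(q-1)g(\ker\phi)$. Thus $(q-1)^4\EE g^4\leq 4\EE F^4$.

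For $x=(x_1,\ldots,x_4)\in(\FF_q^n)^4$ let $R(x)=\{c\in\FF_q^4:\sum c_ix_i=0\}$. All four vectors lie in $\ker\phi$ with probability $Q^{\dim R(x)-4}$. The number $Q^{\dim R(x)}$ counts the $(n-k)$-tuples of vectors in $R(x)$. We sort these tuples by their span $R$. As at most $Q^{\dim R}$ tuples span $R$, we obtain
\begin{align*}
 \EE F^4\leq\sum_{R\leq\FF_q^4}Q^{\dim R-4}|\Lambda_R|,\qquad\text{where}\quad\Lambda_R=\sum_{x:\,R\subseteq R(x)}a(x_1)a(x_2)a(x_3)a(x_4).
\end{align*}
Let $j=4-\dim R$. The tuples $x$ in $\Lambda_R$ are parametrized bijectively by $x_i=\ell_i(y)$ with $y\in(\FF_q^n)^j$, where $\ell_1,\ldots,\ell_4$ is a system of rank $j$ of linear forms in $j$ variables. We have $\Lambda_R=0$ if some $\ell_i$ is zero or is not in the span of the other three. This leaves three cases.
\begin{itemize}
 \item For $j=1$ there are $(q-1)^3$ spaces $R$, and $\Lambda_R=\sum_xa(x)^4\leq\alpha^2M$.
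 \item For $j=3$ there are $(q-1)^3$ spaces $R$, each spanned by a vector without zero entries. As $a$ is invariant under scaling, Parseval's identity gives $\Lambda_R=q^{-n}\sum_\xi\hat a(\xi)^4\leq 4Q^2\alpha^2M$.
 \item For $j=2$ there are $O(q^4)$ spaces $R$. No three of the forms are proportional, so the forms split into two independent pairs. By Cauchy-Schwarz, $|\Lambda_R|\leq M^2$.
\end{itemize}
Altogether, $\EE g^4=O(\alpha^2m/Q+q^2m^2/Q^2)$.

By H\"older's inequality, $\langle f,g\rangle^4\leq\mu^3\EE g^4$. With \eqref{eq:fg} and $t=m/(\mu Q)$ this becomes $t^3=O(\alpha^2+q^2\mu t)$. As $q^2\mu\leq 4Q^{-1/3}$, we conclude that $\|f_1\|^2/\|f\|^2\leq 2t=O(\alpha^{2/3}+Q^{-1/6})$. Now apply \eqref{eq:mixing}. Replacing $\lambda_0/v$ by $\rho$ costs only $O(u\sqrt{|Y||Z|}/Q)$.
\end{proof}

The next lemma deals with dense subsets of a star. We will sum its exceptional sets over all colors, so they have to be much smaller than $u/N$.

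\begin{lemma}\label{lem:star}
Let $S$ be a star and $Y\subseteq S$ with $|Y|\geq\zeta u$. Then all but at most $u/Q^2$ vertices outside $S$ have at least $(1-\zeta)\rho|Y|$ neighbors in $Y$.
\end{lemma}
\begin{proof}
By duality we can assume that $S$ is the dictator of a point $P$. For $A\in X$ write $\bar A=(A+P)/P$. Let $\phi:\FF_q^n/P\to\FF_q^{n-k}$ be a uniformly random linear map. It is injective on a given $h$-space, $h\leq k$, with probability $\pi_h=\prod_{i=0}^{h-1}(1-q^i/Q)$. Note that $\pi_k=\rho$ and $\pi_h^{-1}-1\leq\min\{3,\,8q^{h-1}/Q\}$. For $A\notin S$, let $\xi_A$ indicate that $\phi$ is injective on the $k$-space $\bar A$. Conditioning on the restriction of $\phi$ to $\bar A\cap\bar A'$ shows that
\begin{align}
 \EE\,\xi_A\xi_{A'}=\rho^2/\pi_h,\qquad\text{where } h=\dim(\bar A\cap\bar A').\label{eq:pairs}
\end{align}

Let $W$ be the set of exceptional vertices, and suppose that $W\neq\emptyset$. The variable $\xi=\sum_{A\in W}\xi_A/(\rho|W|)$ has mean $1$. The event that $\ker\phi=\bar B$ for some $B\in Y$ has probability at least $|Y|/(4d)\geq\zeta/16$. Given this event, $B$ is uniform in $Y$, and $\xi_A=1$ exactly when $A$ and $B$ are disjoint. So the conditional mean of $\xi$ is less than $1-\zeta$, and the variance of $\xi$ is at least $\zeta^3/16$.

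By \eqref{eq:pairs}, this variance is the average of $\pi_h^{-1}-1$ over all $(A,A')\in W^2$. For a pair with $q^{h-1}\leq\zeta^4Q$ this term is at most $8\zeta^4\leq\zeta^3/32$. Hence, at least $\zeta^3|W|^2/96$ pairs satisfy
\begin{align*}
 \dim(A\cap A')\geq h-1>0.96(n-k)\geq 0.96k.
\end{align*}
As $h\leq k$, this forces $k>25$. With $j=\lfloor 0.04k\rfloor$, each $A$ is the first entry of at most $\gauss{k}{j}\gauss{n-k+j}{j}\leq 16Q^{2j}$ such pairs. So $|W|=O(Q^{0.08k+0.03})$, which is less than $Q^{k-3}=u/Q^2$.
\end{proof}

For $n>2k$ the dual dictators are not stars, and we treat them separately.

\begin{lemma}\label{lem:hyperplane}
Let $n>2k$ and $\rho'=\prod_{i=1}^{k}(1-q^i/Q)>1/4$. If $Z$ is a subset of a dual dictator and makes up at least a fraction $\zeta$ of it, then $e(Z,Z)=(\rho'+O(Q^{-1/2}))|Z|^2$.
\end{lemma}
\begin{proof}
Applied to $qK_{n-1:k}$, inequality \eqref{eq:mixing} gives $e(Z,Z)=\rho'|Z|^2+O((Q/q)^{k-1}|Z|)$. We have $|Z|\geq\zeta(Q/q)^k$ and $\zeta Q/q\geq Q^{1/2}$.
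\end{proof}

\section{The Weak Hilton-Milner Theorems}\label{sec:hm}

\subsection{Proof of Theorem \ref{thm:hm}}

Let $\tau=\rho$ if $n=2k$, and $\tau=\rho'\leq\rho$ if $n>2k$. As $-\log(1-x)\leq 2x$ for $0\leq x\leq 1/2$, we have $\log(1/\tau)\leq 4q^{-\max\{1,\,n-2k\}}$. Put $\gamma=(1-N^{-2\delta})\tau$ and $\alpha=Q^{-1/200}$. Then $\gamma\leq(1-\zeta)\rho$, and \eqref{eq:r} gives
\begin{align}
 \gamma^r\geq N^{-4\delta}/2,\qquad\gamma^r\alpha\geq\zeta.\label{eq:gamma}
\end{align}

Start with $R=Y$. If $R$ contains more than a fraction $\alpha$ of some star $S_i$, then put $Y_i=R\cap S_i$ and remove $Y_i$ from $R$. Repeat this until there is no such star or $r-1$ steps have been made. We obtain distinct stars $S_1,\ldots,S_j$, and the final $R$ consists of the elements of $Y$ in none of them.

Suppose that $j=r-1$ and $|R|>(r-1)u/Q^2$. By Lemma \ref{lem:star}, some $A_0\in R$ is adjacent to at least a fraction $\gamma$ of each $Y_i$. Replace each $Y_i$ by the set of neighbors of $A_0$ in it. For $i=1,\ldots,r-1$ in turn, choose $A_i\in Y_i$ which is adjacent to at least a fraction $\gamma$ of each current $Y_h$ with $h>i$, and shrink these sets in the same way. This is always possible. Indeed, by \eqref{eq:gamma} all sets keep at least $\zeta u$ elements, while \eqref{eq:stars} and Lemma \ref{lem:star} exclude at most $r(4uQ^{-2/3}+u/Q^2)<\zeta u$ choices for $A_i$. Now $A_0,\ldots,A_{r-1}$ are pairwise disjoint, a contradiction. So $j=r-1$ implies $|R|\leq(r-1)u/Q^2<u/10$.

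Suppose that $j<r-1$ and $|R|\geq u/10$. Assume first that $R$ is $\alpha$-global. By Lemma \ref{lem:global}, each $Z\subseteq R$ with $N^{-5\delta}u\leq|Z|\leq u$ satisfies
\begin{align*}
 e(Z,Z)\geq\left(\rho-O(Q^{-1/600}N^{5\delta})\right)|Z|^2\geq\gamma|Z|^2,
\end{align*}
so it contains a vertex with at least $\gamma|Z|$ neighbors in $Z$. Start with a subset of size $\lceil u/10\rceil$, pick such a vertex, pass to its neighborhood in the subset, and repeat. By \eqref{eq:gamma} we can pick $r$ vertices, and these are pairwise disjoint. If $R$ is not $\alpha$-global, then $n>2k$ and $R$ contains more than a fraction $\alpha$ of a dual dictator. We run the same process in this part of $R$, using Lemma \ref{lem:hyperplane} and \eqref{eq:gamma}. Both cases contradict the assumption on $Y$.\qed

\subsection{Proof of Theorem \ref{thm:hm_random}}

We can assume that $\theta\leq 1/10$. It suffices to treat sets of size exactly $s$. Indeed, let $Y$ be a larger independent set, and let $S$ be the star of one of its $s$-subsets. If $|Y\setminus S|>\theta u$, then $Y$ has an $s$-subset with exactly $\lfloor\theta u\rfloor+1$ elements outside $S$. The star of this subset differs from $S$, but shares at least $s-2\theta u-1\geq u/10$ elements with $S$. This contradicts \eqref{eq:stars}.

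Fix $\alpha>0$ small in terms of $\eta$ and $\theta$. Let $|Y|=s$ and start with $R=Y$. As long as $R$ contains more than a fraction $\alpha$ of a dictator or dual dictator $S_i$, put $Y_i=R\cap S_i$ and remove $Y_i$ from $R$. We end with a partition $Y=Y_1\cup\dots\cup Y_j\cup R$ in which $R$ is $\alpha$-global. As $|Y_i|>\alpha|S_i|\geq\alpha u$, we have $j\leq 1/\alpha$ and $|S_i|\leq u/\alpha$. Hence, as $Y$ varies, only $\exp(O_\alpha(u))$ sequences $(S_1,Y_1,\ldots,S_j,Y_j)$ occur.

Suppose that some $S_i$ is not a star or that $j\geq 2$. Then $Y_1\cup\dots\cup Y_j$ spans $\Omega_\alpha(u^2)$ edges of $qK_{n:k}$. This follows from Lemma \ref{lem:hyperplane} if some $S_i$ is not a star, and from \eqref{eq:stars} and Lemma \ref{lem:star} otherwise. As $pu\geq 2L$, the probability that any such union is independent in $qK_{n:k}(p)$ is at most $\exp(O_\alpha(u)-\Omega_\alpha(Lu))=o(1)$.

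Suppose that $m:=|R|>\theta u$. By Lemma \ref{lem:global} and the choice of $\alpha$, the set $Y$ spans at least $e(R,Y)/2\geq(1-\eta/4)\rho ms/2$ edges. So it is independent in $qK_{n:k}(p)$ with probability at most
\begin{align*}
 \exp\left(-(1-\eta/4)(1+\eta/2)Lm\right)\leq\exp\left(-(1+\eta/8)Lm\right).
\end{align*}
The number of sets $Y$ with this value of $m$ is at most $\exp(O_\alpha(u))\binom{v}{m}\leq\exp((1+o(1))Lm)$. Summing over $m$, we see that a.a.s.\ none of these sets is independent.

Hence, a.a.s.\ each independent $s$-set has $|R|\leq\theta u<s$ and $j=1$, and $S_1$ is a star.\qed

\section{The Chromatic Number}\label{sec:chrom}

We recall the cover by $N$ stars from \cite{CGR}. Let $U$ be an $(n-k+1)$-space. For $n>2k$ take the dictators of all points of $U$. For $n=2k$ fix a $k$-space $T\subset U$. Take the dictators of the $q^k$ points of $U$ outside $T$, and the dual dictators of the $q^{k-1}$ hyperplanes which meet $U$ in $T$. If $A\in X$ contains none of these points, then $(A+T)\cap U=T$, so $A$ lies in one of these hyperplanes. This cover gives the upper bounds in Theorems \ref{thm:main}(a), \ref{thm:hyper} and \ref{thm:circular}.

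\begin{lemma}\label{lem:cover}
Any collection of at most $N-\epsilon$ stars misses at least $\kappa\epsilon u\geq\frac49\epsilon u$ vertices.
\end{lemma}

For $n>2k$ this is a special case of a theorem of Metsch \cite[Theorem 1.2]{Metsch}. For $n=2k$ the counting argument goes back to \cite{BBS}, see also \cite{ADD}. We repeat it to obtain the constant.

\begin{proof}[Proof for $n=2k$]
We can assume that the stars are given by $a$ distinct points and $b$ distinct hyperplanes with $a+b=N-\epsilon$. Let $y$ be the number of missed $k$-spaces. Call two $k$-spaces \textit{close} if they meet in a $(k-1)$-space.

We claim that a $k$-space $A$ in exactly one of the stars is close to at least $\epsilon q^{k-1}$ missed $k$-spaces. By duality, let this star be the dictator of $P$. Let $B$ be one of the $q^{k-1}$ $(k-1)$-spaces of $A$ not through $P$, and let $b_B$ of the chosen hyperplanes contain $B$. Of the $[k+1]$ $k$-spaces through $B$, the first such hyperplane leaves $q^k$, and each further one covers at most $q^{k-1}$ new ones. No chosen point lies in $B$, so each covers only one. Hence, at least $N-a-q^{k-1}b_B$ of the $k$-spaces through $B$ are missed, and this also holds if $b_B=0$. No chosen hyperplane contains $A$, so $\sum_Bb_B\leq b$. Summing over $B$ proves the claim.

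As $v=(q^k+1)d$, the number of $k$-spaces in exactly one star is at least
\begin{align*}
 2(v-y)-(N-\epsilon)d\geq(q^k-q^{k-1}+\epsilon)d-2y.
\end{align*}
A missed $k$-space is close to $[k]$ elements of each star. Double counting gives
\begin{align*}
 \epsilon q^{k-1}(q^k-q^{k-1}+\epsilon)d\leq y\left((N-\epsilon)[k]+2\epsilon q^{k-1}\right)\leq y(N+\epsilon)[k],
\end{align*}
so $y\geq\epsilon\cdot\frac{q-1}{q+1}\cdot\frac{q^{k-1}d}{[k]}$. Finally,
\begin{align*}
 \frac{q^{k-1}d}{[k]}=u\,\frac{\prod_{i=k+1}^{2k-1}(1-q^{-i})}{\prod_{i=2}^{k}(1-q^{-i})}\geq\frac{u}{1-q^{-2}},
\end{align*}
because the product in the numerator is at least $1-q^{-k}$ and $k\geq 3$. Thus $y\geq\epsilon u\,q^2/(q+1)^2$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:hyper}, \ref{thm:defect} and \ref{thm:circular}}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Suppose that $m$ colors suffice, where $m(r-1)<N$. Apply Theorem \ref{thm:hm} to each color class, and let $N-\epsilon$ be the total number of stars obtained. Then $\epsilon\geq 1$, and fewer than $\epsilon$ classes have $j<r-1$. So the stars miss at most $\epsilon u/10+Nu/Q^2$ vertices. This contradicts Lemma \ref{lem:cover}.
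\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
First let $N$ be large. By Lemma \ref{lem:global}, there is an absolute constant $0<\alpha\leq 1/10$ such that each $\alpha$-global set $Z$ of size $\lceil u/10\rceil$ has $e(Z,Z)\geq|Z|^2/5$. Call a vertex \textit{light} if it has fewer than $\alpha u/5$ neighbors of its own color.

To each class which contains more than a fraction $\alpha$ of a star we assign one such star. By Lemma \ref{lem:star}, the class has at most $u/Q^2$ light vertices outside its star. Let $j$ be the number of the other classes. Each of them has fewer than $u/10$ light vertices. For otherwise take $\lceil u/10\rceil$ of these. They cannot form an $\alpha$-global set, by the choice of $\alpha$. So $n>2k$ and they include more than a fraction $\alpha$ of a dual dictator, and then Lemma \ref{lem:hyperplane} shows that one of them is not light.

By Lemma \ref{lem:cover}, the assigned stars miss at least $\frac49(\epsilon+j)u$ vertices. At most $ju/10+Nu/Q^2$ of these are light, so at least $\epsilon u/3$ are not.

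Only finitely many triples with $q\geq 5$ remain. For these, Theorems \ref{thm:bbs} and \ref{thm:ihringer} give a monochromatic edge, which is enough once we decrease $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circular}]
Consider $N-1$ independent sets, of which $j$ have fewer than $u/10$ elements. By Theorem \ref{thm:hm} with $r=2$ and Lemma \ref{lem:cover}, they miss at least $\frac49(j+1)u-ju/10-Nu/Q^2\geq u/3$ vertices.

Suppose that a circle of circumference $N-1+\ell$ suffices, where $0<\ell<1$. All arcs below are half-open. The vertices on an arc of length $1$ form an independent set. The complement of an arc of length $\ell$ consists of $N-1$ such unit arcs, so each arc of length $\ell$ carries at least $u/3$ vertices. By Theorem \ref{thm:hm}, each unit arc therefore has a star which contains all but $u/Q^2$ of its vertices. If the starting points of two unit arcs are at most $1-\ell$ apart, then the arcs share at least $u/3$ vertices, so their stars coincide by \eqref{eq:stars}. Hence all unit arcs have the same star. This gives $v\leq d+Nu/Q^2$, which is false.
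\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

There are too many colorings for a direct union bound. As in \cite{KK}, we instead extract from each coloring a small witness. By monotonicity we can assume that $p=(1+\eta)p^*/\kappa$. Put $s=\lceil(1-\eta/4)\kappa u\rceil$. Then
\begin{align*}
 u/3\leq s\leq u,\qquad p\rho s\geq(2+\eta)L,\qquad pu\leq 36L.
\end{align*}
Fix $0<\theta\leq\eta^2/640$, sufficiently small in terms of $\eta$. Suppose that $qK_{n:k}(p)$ satisfies the conclusion of Theorem \ref{thm:hm_random} and has a proper coloring with classes $Y_1,\ldots,Y_{N-1}$.

Let $J=\{i:|Y_i|\geq s\}$. For $i\in J$ choose a star $S_i$ such that $D_i=Y_i\setminus S_i$ has at most $\theta u$ elements. Let $Z$ be the union of the sets $D_i$ with $i\in J$ and $Y_i$ with $i\notin J$, and put $z=|Z|$. A vertex missed by all $S_i$ lies in $Z$. So $z\geq\kappa(N-|J|)u$ by Lemma \ref{lem:cover}. Hence the classes $Y_i$ with $i\notin J$ have at most $(1-\eta/4)z$ elements in total, and
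\begin{align}
 \sum_{i\in J}|D_i|\geq\eta z/4.\label{eq:deviant}
\end{align}
For $i\in J$ let $\Pi_i$ be the set of elements of $S_i$ which lie in no $S_j$ with $j\in J\setminus\{i\}$. These sets are pairwise disjoint, and $\Pi_i\setminus Z\subseteq Y_i$.

\begin{lemma}\label{lem:private}
At most $O_\eta(z/u)$ indices $i\in J$ satisfy $|\Pi_i\setminus Z|<s$.
\end{lemma}
\begin{proof}
Let $J_0$ be the set of $i\in J$ with $|\Pi_i|\leq(1-\eta/8)\kappa u$. Discard each index in $J_0$ independently with probability $\xi=\eta/200$. By Lemma \ref{lem:cover}, the stars of the remaining indices miss at least $\kappa\xi|J_0|u$ vertices in expectation. On the other hand, this expectation is at most
\begin{align*}
 z+\xi|J_0|(1-\eta/8)\kappa u+\xi^2|J_0|d.
\end{align*}
So $z\geq\xi|J_0|u(\eta/18-\eta/50)$, that is, $|J_0|=O_\eta(z/u)$. Any other index with $|\Pi_i\setminus Z|<s$ has $|\Pi_i\cap Z|\geq\eta\kappa u/8$, and there are at most $18z/(\eta u)$ of these.
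\end{proof}

Let $J'=\{i\in J:|\Pi_i\setminus Z|\geq s\}$, $D=\bigcup_{i\in J'}D_i$ and $m=|D|$. The indices outside $J'$ contribute $O_\eta(\theta z)$ to the sum in \eqref{eq:deviant}. By the choice of $\theta$, we get $m\geq\eta z/8\geq\eta u/18$.

A \textit{witness of size $m$} consists of index sets $J'\subseteq J\subseteq\{1,\ldots,N-1\}$, stars $S_i$ for $i\in J$, and pairwise disjoint sets $D_i\subseteq X\setminus S_i$ for $i\in J'$, with union $D$ of size $m$, such that $|D_i|\leq\theta u$ and $|\Pi_i\setminus D|\geq s$ for all $i\in J'$. Here $\Pi_i$ is defined from the stars as above. A vertex of $\Pi_i\setminus D$ with $i\in J'$ is \textit{hit} if it has a neighbor in $D_i$ in the random graph. In the witness that comes from our coloring, a hit vertex of $\Pi_i$ is not in $Y_i$, so it lies in $Z$. Thus at most $z\leq 8m/\eta$ vertices are hit, and the following lemma completes the proof.

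\begin{lemma}
A.a.s.\ each witness of size $m\geq\eta u/18$ has more than $8m/\eta$ hit vertices.
\end{lemma}
\begin{proof}
As $u\geq Q^2$, we have $N=o(m)$. So the number of witnesses of size $m$ is at most
\begin{align*}
 \exp(O(NL))\binom{v}{m}N^m\leq\exp\left((2+o(1))Lm\right).
\end{align*}
Fix one of them. For $i\in J'$ and $B\in\Pi_i\setminus D$, let $x_B$ be $p$ times the number of neighbors of $B$ in $D_i$ in $qK_{n:k}$. Then $x_B\leq 36\theta L$. Lemma \ref{lem:star}, applied to the sets $\Pi_i\setminus D$, gives
\begin{align*}
 \sum_Bx_B\geq p\,(m-Nu/Q^2)(1-\zeta)\rho s\geq(2+\eta-o(1))Lm.
\end{align*}
Let $h_B$ indicate that $B$ is hit. The $h_B$ depend on disjoint sets of edges, so they are independent. For $w=N^{-40\theta}$ we have $we^{x_B}\leq N^{-4\theta}$, and therefore
\begin{align*}
 \EE\,w^{h_B}\leq e^{-x_B}+wx_B\leq\exp\left(-(1-N^{-4\theta})x_B\right).
\end{align*}
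By Markov's inequality, the probability that $\sum_Bh_B\leq 8m/\eta$ is at most
\begin{align*}
 w^{-8m/\eta}\exp\left(-(2+\eta-o(1))Lm\right)\leq\exp\left(-(2+\eta/2-o(1))Lm\right).
\end{align*}
The sum of these bounds over all witnesses and all $m$ is $o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)}

We replace a small part of the stars by fewer colors without any structure. For this we combine the second moment computation of Achlioptas and Naor \cite{AN} with a concentration argument of Frieze \cite{Frieze} and {\L}uczak \cite{Luczak}. By monotonicity we can assume that $p=(1-\eta)p^*$. Put
\begin{align*}
 t=\lfloor N/L\rfloor,\qquad\ell=\lfloor(1-\eta/4)t\rfloor,\qquad s=\lceil(1+\eta)u\rceil,\qquad M=\ell s.
\end{align*}

The cover from the start of this section has at least $Q$ dictators. Remove $t+1$ of them at random. For each removed point $P$, exactly $u$ $k$-spaces meet $U$ only in $P$. A $k$-space which meets $U$ in more than a point, and which lies in a dictator of the cover, lies in at least two of them. So the expected number of vertices that are no longer covered is at most
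\begin{align*}
 (t+1)u+v(t+1)^2/Q^2=(1+o(1))tu\leq M.
\end{align*}
Hence there is a set $W$ of $M$ vertices whose complement is covered by $N-t-1$ stars. Let $\Gamma$ be the subgraph of $qK_{n:k}(p)$ induced on $W$. It suffices to show that a.a.s.\ $\chi(\Gamma)\leq t$.

\begin{lemma}\label{lem:second}
The probability that $\chi(\Gamma)\leq\ell$ is at least $\exp(-M/L^5)$.
\end{lemma}
\begin{proof}
Let $\alpha=Q^{-1/2}$. Call an ordered partition of $W$ into $\ell$ classes of size $s$ \textit{good} if all classes are $\alpha$-global. Let $S$ be a dictator or a dual dictator, and let $j=\lceil\alpha|S|\rceil\geq Q$. A given class of a random partition has at least $j$ elements in $S$ with probability at most $\binom{|S|}{j}\ell^{-j}\leq 2^{-Q}$. So at least half of the partitions are good, and their number is at least $\frac12\ell^M(M+1)^{-\ell}$.

For a good partition $\sigma$, let $I_\sigma$ indicate that $\sigma$ is a proper coloring of $\Gamma$. Let $F$ be the average of $I_\sigma/\EE I_\sigma$ over all good $\sigma$. Then $\EE F=1$, so the probability in question is at least $1/\EE F^2$. Put $p'=-\log(1-p)=(1+o(1))p$. Then $\EE F^2$ is the average of $\exp(p'e_{\sigma\tau})$ over all pairs of good partitions, where $e_{\sigma\tau}$ counts the edges of $qK_{n:k}$ which are monochromatic in both.

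Let the $i$th class of $\sigma$ and the $j$th class of $\tau$ share $x_{ij}s$ vertices, so $\sum_{i,j}x_{ij}=\ell$. For $\beta=\eta^2/2$ we have $p'\rho s\leq 2(1-\beta)\log\ell$. Lemma \ref{lem:global}, applied to each of the intersections, gives
\begin{align*}
 p'e_{\sigma\tau}\leq(1-\beta)s\log\ell\sum_{i,j}x_{ij}^2+O(MLQ^{-1/12}).
\end{align*}
For fixed $\sigma$, at most $\exp(-s\sum_{i,j}x_{ij}\log x_{ij})$ partitions $\tau$ yield a given matrix $(x_{ij})$. There are at most $(s+1)^{\ell^2}$ matrices. As $s\geq Q^2$, both $(s+1)^{\ell^2}$ and $2(M+1)^\ell$ are $\exp(O(ML/Q))$. Hence,
\begin{align*}
 \log\EE F^2\leq O(MLQ^{-1/12})+s\max_{(x_{ij})}\sum_{i,j}\Psi(x_{ij}),
\end{align*}
where
\begin{align*}
 \Psi(x)=(1-\beta)x^2\log\ell-\left(x\log(\ell x)-x+1/\ell\right).
\end{align*}
Here we used that the terms $-x_{ij}+1/\ell$ sum to zero. The last bracket is non-negative, so $\Psi(x)\leq x\ell^{-\beta/2}L$ for $x\leq\ell^{-\beta/2}$. For $\ell^{-\beta/2}<x\leq 1$ the bracket is at least $x((1-\beta/2)\log\ell-1)$, so $\Psi(x)\leq 0$. Thus $\log\EE F^2=O(ML(Q^{-1/12}+\ell^{-\beta/2}))$, which is less than $M/L^5$.
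\end{proof}

Let $\Xi$ be the least number of vertices whose deletion makes $\Gamma$ $\ell$-colorable. Changing the edges at one vertex changes $\Xi$ by at most $1$. By Azuma's inequality, $|\Xi-\EE\Xi|\geq M/L^2$ has probability at most $2\exp(-M/(2L^4))$. By Lemma \ref{lem:second}, the event $\Xi=0$ is more likely than this. So $\EE\Xi<M/L^2$, and a.a.s.\ $\Xi\leq 2M/L^2$.

It remains to color the deleted vertices. Let $\Delta=\eta t/8$ and $1\leq m\leq 2M/L^2$. The probability that some $m$ vertices of $\Gamma$ span at least $m\Delta$ edges is at most $M^m(emp/\Delta)^{m\Delta}$. We have $mp=O(t/L)=o(\Delta)$ and $\log M=O(kL)=O(L^2)=o(\Delta)$, so the sum of these bounds over $m$ is $o(1)$. Thus a.a.s.\ each non-empty subgraph on the deleted vertices has a vertex of degree less than $2\Delta$, and $\lceil 2\Delta\rceil$ new colors suffice. Hence $\chi(\Gamma)\leq\ell+\lceil\eta t/4\rceil=t$.\qed

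\section{Future Work}\label{sec:future}

We conjecture that $p^*$ is also the sharp threshold for $n=2k$ and fixed $q$. The factor $\kappa$ enters the proof only through Lemma \ref{lem:cover}. So the conjecture would follow from a purely geometric statement: any $q^k+q^{k-1}-\epsilon$ points and hyperplanes of $\FF_q^{2k}$ leave at least $\epsilon q^{k(k-1)}$ $k$-spaces which are incident with none of them. For $\epsilon=1$ this bound is attained by removing one dictator from the cover in Section \ref{sec:chrom}.

We did not optimize the range \eqref{eq:r}, and we do not know the first $r$ for which the formula in Theorem \ref{thm:hyper} fails. Our greedy construction only finds small partial spreads, so a much larger range for $n=2k$ will need another idea. It would also be good to remove the condition on $N$ from Theorem \ref{thm:circular}, and to treat $k=2$. For lines, both the fourth moment in Lemma \ref{lem:global} and the count of witnesses require more care.

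\end{document}
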